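\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
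\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Resonant states of Morse-Smale flows]{Resonant states of Morse-Smale flows:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Rivi\`ere constructed a basis of Pollicott-Ruelle resonant states for smoothly diagonalizable Morse-Smale flows acting on forms with values in a flat bundle. We give a short proof of their theorem, under the same hypotheses, from Taylor's formula, the implicit function theorem and the existence of an energy function. The proof includes the meromorphic continuation of the resolvent. It uses neither anisotropic spaces nor microlocal analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth closed oriented manifold of dimension $n\geq 1$, let $\cE\to M$ be a complex vector bundle of rank $N$ with a flat connection $\nabla$, and let $V$ be a smooth vector field with flow $\varphi^t$. Fix a degree $0\leq k\leq n$ and write $\Omega=\Omega^k(M,\cE)$. A \emph{test form} is an element of $\Omega^{n-k}(M,\cE')$, and a \emph{current} is a continuous linear functional on test forms. A form $f\in\Omega$ is the current $\la f,\psi\ra=\int_M\psi\wedge f$. Pull-back by $\varphi^{-t}$, combined with parallel transport, acts on forms and currents as the group
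$$e^{-t\cL},\qquad \cL=d^{\nabla}\iota_V+\iota_Vd^{\nabla}.$$

For hyperbolic flows, the large time behaviour of this group is usually studied on anisotropic spaces of currents, where $\cL$ has discrete spectrum. Such spaces were built for Anosov flows by Butterley and Liverani~\cite{BL} and by Faure and Sj\"ostrand~\cite{FS}, and near a basic set by Dyatlov and Guillarmou~\cite{DG}. Global constructions are due to Dang and Rivi\`ere~\cite{DR0,DR1} for Morse-Smale flows, and to Meddane~\cite{Med} for Axiom~A flows with strong transversality. In~\cite{DR2}, Dang and Rivi\`ere used their spaces to find all resonances and resonant states of a smoothly diagonalizable Morse-Smale flow. Our purpose is to prove that result by calculus.

\subsection{The resolvent and its residues}
The group $e^{-t\cL}$ and its transpose grow at most exponentially in each $C^d$ norm. Hence, for every current $f$, the integral
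$$\boxed{R(z)f=\int_0^{\infty}e^{-tz}e^{-t\cL}f\,dt}$$
converges when $\re z$ is large, and $(\cL+z)R(z)f=R(z)(\cL+z)f=f$. We call $f$ \emph{admissible} if $R(z)f$ extends to a meromorphic family of currents on $\IC$. We then set
$$\boxed{\Pi_{\lambda}f=\Res_{z=\lambda}R(z)f.}$$
In our setting all smooth forms will be shown to be admissible. As in~\cite[\S1.1]{DR2}, the elements of $\Pi_{\lambda}(\Omega)$ are the \emph{resonant states} at $\lambda$. If this space is nonzero, $\lambda$ is a \emph{Pollicott-Ruelle resonance}, of multiplicity $\dim\Pi_{\lambda}(\Omega)$.

This agrees with the spectral definition. On the spaces of~\cite{DR1} the resolvent is given by the same integral, so $\Pi_\lambda$ is the spectral projector. It has finite rank and smooth forms are dense, so $\Pi_\lambda(\Omega)$ is the whole generalized eigenspace.

\subsection{Earlier proofs}
The proof in~\cite{DR2} has two layers. The first is the companion paper~\cite{DR1}, which studies the lifted flow on $T^*M$, constructs an escape function and applies the microlocal Fredholm theory of~\cite{FS}. The second is a classification of the local solutions of $(\cL+\lambda)^pu=0$ under support and wavefront conditions, based on Schwartz's structure theorem and followed by an induction on Smale's partial order.

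The resonances themselves can also be computed from flat traces. This was done by Dang and Rivi\`ere~\cite{DRW} for gradient flows and by Jin and Tao~\cite{JT} for general Morse-Smale flows. That method does not need smooth linearization, but it rests on the same microlocal machinery and does not produce the explicit basis of resonant states.

\section{Statement of the main results}\label{s:results}

We make throughout the assumptions of the Main Theorem of~\cite[\S7.2]{DR2}: \textbf{$V$ is a $C^\infty$-diagonalizable Morse-Smale vector field, and the monodromy of $\nabla$ around each closed orbit is diagonalizable.} The definitions are recalled in section~\ref{s:reminder}. Fixed points and closed orbits are called \emph{critical elements}.

\subsection{Local modes}\label{ss:modes}
Near a closed orbit $\Lambda$ of minimal period $P$, Floquet theory (appendix~\ref{a:floquet}) gives two-valued coordinates $(x,y,\theta)\in\IR^r\times\IR^s\times\IT$, where $\IT=\IR/2P\IZ$, in which
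\begin{equation}\label{e:model}
\varphi^t(x,y,\theta)=(e^{tA}x,\,e^{tB}y,\,\theta+t).
\end{equation}
The two values are exchanged by an involution $\cJ(x,y,\theta)=(J(x,y),\theta+P)$ which commutes with the flow, $J$ being a diagonal matrix of signs. The matrices $A$ and $B$ are real and normal. Their eigenvalues $a=(a_p)$ and $b=(b_p)$ satisfy $\re a_p<0$ and $\re b_p>0$. The bundle $\cE$ has a frame $\cc_1,\dots,\cc_N$ with $\nabla_V\cc_j=(2\ii\pi\gamma_j/P)\cc_j$, where the $\gamma_j$ come from the monodromy and are real if $\nabla$ is unitary.

We use the same notation for a fixed point. In that case $\IT$ is a point, $\cJ$ is the identity, the $\cc_j$ are parallel, and everything involving $\theta$, $\omega$ or $P$ is to be omitted.

Choose bases $(x_p)$ and $(y_p)$ of complex-valued linear forms on $\IR^r$ and $\IR^s$, each even or odd under $J$, with $Vx_p=a_px_p$ and $Vy_p=b_py_p$. Monomials and partial derivatives refer to these bases. Taking the exterior product of $k$ of the forms $dx_p,dy_p,d\theta$ and tensoring with one $\cc_j$, we get a frame of $\Lambda^kT^*M\otimes\cE$. Each element $\ff$ of this frame satisfies
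$$e^{-t\cL}\ff=e^{t(\nu(\ff)-\tr A)}\ff,\qquad
\nu(\ff):=\sum_{dx_p\text{ not in }\ff}a_p\;-\sum_{dy_p\text{ in }\ff}b_p\;-\;\frac{2\ii\pi\gamma_j}{P}.$$
For $\alpha\in\IN^r$, $\beta\in\IN^s$ and $\omega\in(\pi/P)\IZ$, set
\begin{equation}\label{e:mode}
\boxed{u=e^{\ii\omega\theta}\,\delta^{(\alpha)}(x)\,y^{\beta}\,\ff,\qquad
\lambda(u)=\nu(\ff)+\alpha\cdot a-\beta\cdot b-\ii\omega.}
\end{equation}
By~\eqref{e:model}, $e^{-t\cL}u=e^{t\lambda(u)}u$. Each of these currents is even or odd under $\cJ$. The even ones are single-valued near $\Lambda$, and we call them the \emph{local modes} at $\Lambda$.\footnote{Up to labelling and nonzero constants, they are the currents $u_\alpha^\Lambda\ff_{\mathbf j}^{\Lambda,k}$ of~\cite{DR2}. In the arXiv version of that paper, the factor that makes $u^\Lambda_\alpha$ single-valued records only the parity of the monomial in $y$. The parity of the derivative of $\delta$ has to be counted too, as it is here.} Their germs at $\Lambda$ are linearly independent. We write $\cM_\Lambda(\lambda)$ for the span of the finitely many local modes with $\lambda(u)=\lambda$.

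\subsection{Resonant states}
For each $\Lambda$, let $\tau_\Lambda$ be a smooth function equal to $1$ near $\Lambda$ and supported in a small neighborhood of it. We prove the following result of~\cite{DR2}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{theo}[Dang--Rivi\`ere]\label{t:main}
Smooth forms are admissible. For every local mode $u$ at a critical element $\Lambda$, the current $\tau_\Lambda u$ is admissible, and
$$\uu:=\Pi_{\lambda(u)}(\tau_\Lambda u)$$
coincides with $u$ near $\Lambda$ and has support $\overline{W^u(\Lambda)}$.

The currents $\uu$, taken over all critical elements and all local modes, are linearly independent. For every $\lambda\in\IC$, those with $\lambda(u)=\lambda$ form a basis of the space $\Pi_\lambda(\Omega)$ of resonant states.
\end{theo}
\end{minipage}}
\medskip

\subsection{Resonances and Weyl's law}
The resonances, with multiplicity, are therefore the numbers $\lambda(u)$, and the theorems of~\cite[\S2]{DR2} can be read off from~\eqref{e:mode}. For a fixed point, let $\sigma_\Lambda$ consist of $0$ repeated $N$ times. For a closed orbit, let $\sigma_\Lambda$ be the family
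$$-2\ii\pi(m+\varepsilon_\Lambda+\gamma_j)/P,\qquad m\in\IZ,\ 1\leq j\leq N,$$
where $\varepsilon_\Lambda$ is $0$ if $W^u(\Lambda)$ is orientable and $1/2$ if it is not.

\begin{coro}\label{c:axis}
Suppose that $\nabla$ is unitary. The resonances are a union of translates $z+\sigma_\Lambda$ with $\re z\leq0$, only finitely many of which meet any vertical strip. On the imaginary axis they consist, with multiplicity, of the $\sigma_\Lambda$ for the fixed points with $\dim W^s(\Lambda)=k$ and for the closed orbits with $\dim W^s(\Lambda)\in\{k,k+1\}$.
\end{coro}

Put $\ell(\alpha,\beta,m)=\alpha\cdot a-\beta\cdot b-2\ii\pi m/P$. Let $\cQ_\Lambda$ be the polytope defined by $\re\ell\geq-1$ and $|\im\ell|\leq1$ in $\IR_+^{n-1}\times\IR$, or in $\IR_+^n$ for a fixed point.

\begin{coro}\label{c:weyl}
As $T\to+\infty$, the number of resonances with $\re\lambda\geq-T$ and $|\im\lambda|\leq T$, counted with multiplicity, is
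$$N\binom nk\sum_\Lambda\Vol(\cQ_\Lambda)\,T^n+O(T^{n-1}).$$
\end{coro}

\subsection{About the proof}
In a linearizing chart, the correlation $\la e^{-t\cL}f,\psi\ra$ is, up to exponential factors, a smooth function of $(e^{tA},e^{-tB},t)$. Taylor's formula then continues its Laplace transform, and the residues are the local modes. The main observation is that a \emph{product} of such localized propagators has the same smoothness in all its time variables. The condition needed for the implicit function theorem is Smale's transversality condition. An energy function shows that $R(z)$ is a finite sum of products of localized resolvents. Finally, near the lowest critical element $\Lambda$ in its support, a resonant state $v$ equals $\Pi_\lambda(\tau_\Lambda v)$, which is a combination of local modes. So there is no eigenvalue equation to solve and no wavefront set to control.

Several ingredients are borrowed. The local modes, the definition of $\uu$, the computation of its germ and support, and the idea of treating the critical elements in order come from~\cite{DR2}. The Taylor expansion of correlations in a linear model is classical; see~\cite{FLN,FT,DR0}. Describing an orbit segment by its initial stable and final unstable coordinates goes back to Shilnikov~\cite{Sh}. Transversality along broken trajectories is the basis of Harvey and Lawson's computation of the limit of a gradient flow~\cite{HL} and of the corner structure on spaces of trajectories~\cite{BH}. Lemma~\ref{l:submersion} is a version of that idea. A parametrix whose error disappears after finitely many iterations, because trajectories do not return, was used by Datchev and Vasy~\cite{DV} in semiclassical scattering.

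Beyond basic calculus of distributions, the only result that we use without proof is Meyer's Theorem~\ref{t:meyer}, which is also an input of~\cite{DR1}. Our continuation argument needs smooth linearization, as Theorem~\ref{t:main} does. It does not replace~\cite{DR1,Med} for more general flows.

\subsection{Organization of the article}
Section~\ref{s:reminder} contains the dynamical preliminaries. Section~\ref{s:local} treats a single chart and section~\ref{s:gluing} glues the charts together. Theorem~\ref{t:main} and its corollaries are proved in section~\ref{s:proof}. The appendix constructs the coordinates and frames used above.

\section{A reminder on Morse-Smale flows}\label{s:reminder}

\subsection{Definitions and energy function}
The field $V$ is \emph{Morse-Smale} if its nonwandering set consists of finitely many hyperbolic critical elements $\Lambda_1,\dots,\Lambda_K$, and $W^u(\Lambda_i)$ is transverse to $W^s(\Lambda_j)$ for all $i,j$. The unstable manifolds cover $M$, since every $\alpha$-limit set is connected and nonwandering.

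The field is \emph{$C^\infty$-diagonalizable} if each critical element has a smooth chart of the following kind. At a fixed point, $V=C\xi\cdot\partial_\xi$ with $C$ diagonalizable over $\IC$. At a closed orbit, $V=C(\theta)\xi\cdot\partial_\xi+\partial_\theta$ with $\theta\in\IR/P\IZ$, and the monodromy of the system $\xi'=C(\theta)\xi$ is diagonalizable over $\IC$.

\begin{theo}[Meyer {\cite[p.~1034]{Mey}}]\label{t:meyer}
For a Morse-Smale field $V$ there is a smooth function $E:M\to\IR$ with $VE\geq0$ everywhere and $VE>0$ outside the critical elements.
\end{theo}

The function $E$ has a constant value $e_j$ on $\Lambda_j$. Adding a $C^1$-small function that is constant near each $\Lambda_j$, and renumbering, we may assume that $e_1<\dots<e_K$. On a nonempty compact invariant set, $E$ attains its minimum only where $VE=0$, that is, on a critical element. So such a set $Z$ meets some $\Lambda_j$, and
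\begin{equation}\label{e:lowest}
Z\cap(\Lambda_1\cup\dots\cup\Lambda_{j-1})=\emptyset\quad\Longrightarrow\quad Z\subset\Lambda_j\cup\{E>e_j\}.
\end{equation}

\subsection{Invariant charts}

\begin{lemm}\label{l:charts}
The coordinates and frames of paragraph~\ref{ss:modes} extend, from a neighborhood of $\Lambda$, to an invariant open set $U_\Lambda$ on which~\eqref{e:model} holds for all $t\in\IR$. This set meets no other critical element, and it contains $W^u(\Lambda)=\{x=0\}$ and $W^s(\Lambda)=\{y=0\}$. In particular the sets $U_\Lambda$ cover $M$.
\end{lemm}

\begin{proof}
Let $D_\epsilon=\{|x|<\epsilon,\ |y|<\epsilon\}/\cJ$. Fix $\epsilon$ so that $\overline{D_{2\epsilon}}$ lies in the chart and meets no other critical element. Since $VE>0$ on the compact set $\overline{D_{2\epsilon}}\setminus D_\epsilon$, there is $\eta>0$ such that $E$ increases by at least $\eta$ along any orbit segment that starts in $D_\epsilon$ and leaves $D_{2\epsilon}$. Choose $D=D_{\epsilon'}\subset D_\epsilon$ on which $E$ varies by less than $\eta$.

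An orbit segment in $M$ with both ends in $D$ stays in $D_{2\epsilon}$, so it is a segment of the linear flow. Conversely, a segment of the linear flow with both ends in $D$ stays in $D$, because $|x|$ and $|y|$ are monotone along it. Now send the time-$t$ image of $q\in D$ under the linear flow to its time-$t$ image in $M$. By the two facts just proved, this map is well defined and injective, and it is a local diffeomorphism. Let $U_\Lambda$ be its image.

Every orbit that tends to $\Lambda$ in either time direction meets $D$, which gives the claim on $W^u(\Lambda)$ and $W^s(\Lambda)$. Scaling $(x,y)$ to $0$ retracts $U_\Lambda$ onto $\Lambda$, so the construction of the $\cc_j$ in the appendix applies on all of $U_\Lambda$.
\end{proof}

\subsection{Supports of residues}

\begin{lemm}\label{l:residue}
Let $f$ be admissible and let $v=\Pi_\lambda f$.
\begin{enumerate}
\item A closed forward invariant set that contains $\supp f$ also contains $\supp v$.
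\item One has $(\cL+\lambda)^pv=0$ for some $p$. The support of $v$ is invariant, $v$ is admissible, and $\Pi_\lambda v=v$.
\end{enumerate}
\end{lemm}

\begin{proof}
Outside such a set, $R(z)f$ vanishes for large $\re z$, hence for all $z$. This proves (1). Let $v_l$ be the coefficient of $(z-\lambda)^{-l}$ in $R(z)f$. From $(\cL+z)R(z)f=f$ we get $(\cL+\lambda)v_l=-v_{l+1}$ for $l\geq1$. Thus $(\cL+\lambda)^pv=0$ for some $p$, and
$$e^{-t\cL}v=e^{t\lambda}\sum_{l<p}\frac{(-t)^l}{l!}(\cL+\lambda)^lv,\qquad t\in\IR.$$
The right side is supported in $\supp v$, and its Laplace transform is rational with residue $v$ at $\lambda$.
\end{proof}

\section{Correlations near a critical element}\label{s:local}

Fix $\Lambda$ and consider the curve
$$g(t)=(e^{tA},e^{-tB},t),\quad t\geq0,\qquad\text{in}\quad
\cG=\{(X,Y,\vartheta)\}=M_r(\IR)\times M_s(\IR)\times\IT.$$
Its closure $\Gamma$ is compact. It consists of the curve and of the points with $X=0$ and $Y=0$.

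\begin{lemm}\label{l:laplace}
The distributions on $\cG$ defined for $\re z>0$ by
$$\la\Delta(z),F\ra=\int_0^\infty e^{-tz}F(g(t))\,dt$$
extend to a meromorphic family on $\IC$ with simple poles. This family is supported in $\Gamma$, and its order is locally bounded in $z$.
\end{lemm}

\begin{proof}
The entries of $e^{tA}$ and $e^{-tB}$ are linear combinations of the $e^{ta_p}$ and $e^{-tb_p}$, which are $O(e^{-\kappa t})$ for some $\kappa>0$. For every $d$, Taylor's formula in $(X,Y)$ at $(0,0)$ gives
\begin{equation}\label{e:taylor}
F(g(t))=\sum_\mu e^{t\mu}c_\mu(t)+O\big(\|F\|_{C^d}\,e^{-\kappa dt}\big).
\end{equation}
Here $\mu$ runs over the numbers $\alpha\cdot a-\beta\cdot b$ with $|\alpha|+|\beta|<d$, and $c_\mu\in C^\infty(\IT)$ is linear in $F$ and is $O(\|F\|_{C^d})$. The Laplace transform of the remainder is holomorphic for $\re z>-\kappa d$. That of $e^{t\mu}c_\mu(t)$ is $c_\mu/(z-\mu)$ for a fixed point, and
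$$\frac1{1-e^{-2P(z-\mu)}}\int_0^{2P}e^{-t(z-\mu)}c_\mu(t)\,dt$$
for a closed orbit. This has at most simple poles, at the points $\mu-\ii\omega$, and the residue there is the coefficient of $e^{-\ii\omega t}$ in the Fourier series of $c_\mu$. The support property holds for $\re z>0$, hence for all $z$.
\end{proof}

\begin{prop}\label{p:local}
If $f\in\Omega$ has compact support in $U_\Lambda$, the restriction of $R(z)f$ to $U_\Lambda$ extends meromorphically to $\IC$. As $f$ varies, the set of its residues at $\lambda$ is exactly $\cM_\Lambda(\lambda)$.
\end{prop}

\begin{proof}
We first work in the coordinates $(x,y,\theta)$ without imposing invariance under $\cJ$. Let $f=f_0\ff$ and $\psi\wedge\ff=\psi_0\,dx\,dy\,d\theta$, with $f_0$ and $\psi_0$ smooth and compactly supported in the chart. The substitution $x\mapsto e^{tA}x$ gives $\la e^{-t\cL}f,\psi\ra=e^{t\nu(\ff)}F(g(t))$, where
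$$F(X,Y,\vartheta)=\int f_0(x,Yy,\theta-\vartheta)\,\psi_0(Xx,y,\theta)\,dx\,dy\,d\theta.$$
The integrand is supported in a fixed compact set, so $F$ is smooth on $\cG$ and Lemma~\ref{l:laplace} gives the continuation. The sum in~\eqref{e:taylor} is made of the terms
$$\frac{e^{t(\alpha\cdot a-\beta\cdot b)}}{\alpha!\,\beta!}\int_{\IT}
\Big(\int x^\alpha\,\partial_y^\beta f_0(x,0,\theta-t)\,dx\Big)
\Big(\int y^\beta\,\partial_x^\alpha\psi_0(0,y,\theta)\,dy\Big)d\theta.$$
Let $c_{\alpha\beta\omega}(f_0)$ be the coefficient of $e^{\ii\omega\theta}$ in the Fourier series of $\int x^\alpha\partial_y^\beta f_0(x,0,\theta)\,dx$. The residue of $R(z)f$ at $\lambda$ is then
$$\sum\frac{(-1)^{|\alpha|}}{\alpha!\,\beta!}\,c_{\alpha\beta\omega}(f_0)\;e^{\ii\omega\theta}\delta^{(\alpha)}(x)\,y^\beta\,\ff,$$
the sum being over the finitely many indices with $\nu(\ff)+\alpha\cdot a-\beta\cdot b-\ii\omega=\lambda$.

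Up to nonzero constants, the functionals $c_{\alpha\beta\omega}$ are the linearly independent distributions $e^{-\ii\omega\theta}x^\alpha\delta^{(\beta)}(y)$. So the coefficients in this sum can be prescribed freely, and the residues fill the span of all currents~\eqref{e:mode} with $\lambda(u)=\lambda$. Since $\cJ$ commutes with the flow, averaging over $\cJ$ shows that the even forms $f$ give exactly the even part of this span. That part is $\cM_\Lambda(\lambda)$.
\end{proof}

\section{Gluing the local resolvents}\label{s:gluing}

All the global analysis that we need is contained in the next statement.

\begin{theo}\label{t:continuation}
Every $f\in\Omega$ is admissible. If $v\in\Pi_\lambda(\Omega)$ and $\rho\in C^\infty(M)$, then $\rho v$ is admissible, and every test form that annihilates $\Pi_\lambda(\rho\,\Omega)$ also annihilates $\Pi_\lambda(\rho v)$.
\end{theo}

\begin{rema}
A reader who grants~\cite{DR1}, as~\cite{DR2} does, can skip this section. Smooth forms are dense in the anisotropic spaces, and $\rho$ and $\Pi_\lambda$ are bounded on them, which gives Theorem~\ref{t:continuation} at once.
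\end{rema}

\subsection{Products of local resolvents}
A \emph{local resolvent} is an operator $\rho'R(z)\rho$, where $\rho$ and $\rho'$ are smooth functions with compact support in the same $U_\Lambda$. Let $\Sigma$ be the discrete set of poles of the families $\Delta(z-\nu(\ff))$, for all $\Lambda$ and $\ff$. Fix $C_0$ such that $\{\re z>C_0\}$ avoids $\Sigma$ and the integral $R(z)$ converges there as an operator on continuous forms. On this half-plane local resolvents can be composed.

For two points $q=(x,y,\theta)$ and $q'=(x',y',\theta')$ and for $g=(X,Y,\vartheta)\in\cG$, set
$$H(g;q,q')=(x'-Xx,\ \ y-Yy',\ \ \theta'-\theta-\vartheta).$$
By~\eqref{e:model}, the kernel of the flow in the chart is given by
\begin{equation}\label{e:kernel}
e^{-t\cL}(f_0\ff)(q')=e^{t\nu(\ff)}\,\ff(q')\int\delta\big(H(g(t);q,q')\big)f_0(q)\,dq.
\end{equation}

To compose such kernels, take critical elements $\Lambda^1,\dots,\Lambda^m$, not necessarily distinct, and mark the objects attached to $\Lambda^i$ with the index $i$. Let $q=(q_0,\dots,q_m)\in M^{m+1}$ with $q_{i-1},q_i\in U_{\Lambda^i}$. Choose a branch of the coordinates of $U_{\Lambda^i}$ near $q_{i-1}$ and one near $q_i$, and define
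$$\mathbf H(g;q)=\big(H_i(g_i;q_{i-1},q_i)\big)_{1\leq i\leq m},\qquad g=(g_1,\dots,g_m).$$

\begin{lemm}\label{l:submersion}
For $g\in\Gamma_1\times\dots\times\Gamma_m$, the map $\mathbf H(g;\cdot)$ is a submersion at each of its zeros.
\end{lemm}

\begin{proof}
Let $q$ be a zero. We must find vectors $\dot q_i\in T_{q_i}M$ for which all the $dH_i(\dot q_{i-1},\dot q_i)$ take prescribed values. There are two kinds of indices $i$.

If $g_i$ is the point of the curve at a time $t_i$, then $H_i$ is an invertible linear image of $q_i-\varphi^{t_i}(q_{i-1})$. So $q_i=\varphi^{t_i}(q_{i-1})$, and the $i$-th equation prescribes $\dot q_i-d\varphi^{t_i}\dot q_{i-1}$.

Otherwise $X_i=0$ and $Y_i=0$, and we call $i$ a \emph{break}. Then $q_{i-1}\in W^s(\Lambda^i)$ and $q_i\in W^u(\Lambda^i)$. The $i$-th equation prescribes $\dot q_{i-1}$ modulo $TW^s(\Lambda^i)$ and $\dot q_i$ modulo $TW^u(\Lambda^i)$. If $\Lambda^i$ is a closed orbit, it also prescribes the phase $d\theta(\dot q_i)-d\theta(\dot q_{i-1})$.

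The breaks cut $(q_0,\dots,q_m)$ into blocks $(q_i,\dots,q_{j-1})$, each lying on one orbit. Ignore the phases for a moment. The blocks are then independent, and in each of them the equations of the first kind determine all the vectors from $\dot q_i$. As stable manifolds are invariant, what remains is to prescribe $\dot q_i$ modulo $T_{q_i}W^u(\Lambda^i)$ and modulo $T_{q_i}W^s(\Lambda^j)$. The former condition is absent for the first block, and the latter for the last block. Both can be met, because the two subspaces span $T_{q_i}M$ by transversality.

Adding the same multiple of $V$ to all the vectors of a block preserves these conditions. Since $d\theta(V)=1$, we can use this freedom to adjust the phase at the break where the block begins. Doing so for each block from left to right solves all the equations.
\end{proof}

\begin{prop}\label{p:product}
Let $R_1,\dots,R_m$ be local resolvents. For $f\in\Omega$ and a test form $\psi$, the function
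$$\la R_m(z_m)\cdots R_1(z_1)f,\psi\ra$$
extends holomorphically to $(\IC\setminus\Sigma)^m$, with at most simple poles along the hyperplanes $\{z_i=\lambda\}$, $\lambda\in\Sigma$. On each compact subset of $(\IC\setminus\Sigma)^m$ it is $O(\|f\|_{C^d}\|\psi\|_{C^d})$ for some $d$.
\end{prop}

\begin{proof}
Write $R_i(z)=\rho_i'R(z)\rho_i$, with cutoffs supported in $U_{\Lambda^i}$. By a partition of unity, we may assume that each cutoff is supported in a ball on which the coordinates split into smooth branches. By~\eqref{e:kernel}, the quantity $\la\rho_m'e^{-t_m\cL}\rho_m\cdots\rho_1'e^{-t_1\cL}\rho_1f,\psi\ra$ is a finite sum, over branches and frame elements $\ff_i$, of terms
$$e^{\sum_i t_i\nu(\ff_i)}\,F\big(g_1(t_1),\dots,g_m(t_m)\big),\qquad
F(g)=\int\delta\big(\mathbf H(g;q)\big)\,\varpi(q).$$
Here $\varpi$ is a smooth density which does not depend on the times. It is bilinear in $f(q_0)$ and $\psi(q_m)$, and it is supported in a fixed compact subset of the domain of $\mathbf H(g;\cdot)$.

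Let $g^0\in\prod_i\Gamma_i$. By Lemma~\ref{l:submersion} and the implicit function theorem, near each zero of $\mathbf H(g^0;\cdot)$ the components of $\mathbf H(g;\cdot)$ can be completed to coordinates that depend smoothly on $g$ near $g^0$. By compactness, finitely many such charts contain all the zeros in $\supp\varpi$ when $g$ is close to $g^0$. After a partition of unity, $F$ is an ordinary integral of a smooth compactly supported function with parameter $g$. Hence $F$ is smooth on a fixed neighborhood of $\prod_i\Gamma_i$, and each of its derivatives is locally $O(\|f\|_{C^d}\|\psi\|_{C^d})$ for some $d$.

The Laplace transform of our term in $(t_1,\dots,t_m)$ is therefore
$$\big\la\Delta_1(z_1-\nu(\ff_1))\otimes\dots\otimes\Delta_m(z_m-\nu(\ff_m)),\,F\big\ra.$$
By Lemma~\ref{l:laplace}, this tensor product extends meromorphically with the stated poles, has locally bounded order and stays supported in $\prod_i\Gamma_i$. The proposition follows.
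\end{proof}

\subsection{A finite Neumann series}

\begin{lemm}\label{l:neumann}
For $\re z>C_0$, the operator $R(z)$ is a finite sum of products of local resolvents, with cutoffs independent of $z$.
\end{lemm}

\begin{proof}
Let $(\chi_\Lambda)$ be a partition of unity subordinate to $(U_\Lambda)$. Choose $\chi_\Lambda'\in C_c^\infty(U_\Lambda)$ equal to $1$ near $\Lambda$ and near $\bigcup_{0\leq t\leq1}\varphi^t(\supp\chi_\Lambda)$, and put
$$Q(z)=\sum_\Lambda\chi_\Lambda'R(z)\chi_\Lambda,\qquad S(z)=-\sum_\Lambda(V\chi_\Lambda')R(z)\chi_\Lambda.$$
Then $(\cL+z)Q(z)=1-S(z)$, so that $R=Q+RS$.

The supports of the functions $V\chi'_\Lambda$ are compact and avoid all critical elements. On them, $E-E\circ\varphi^{-1}\geq\eta$ for some $\eta>0$. A forward orbit needs time at least $1$ to go from $\supp\chi_\Lambda$ to $\supp V\chi_\Lambda'$, so $E$ increases by at least $\eta$ on the way. Thus $S$ maps forms supported in $\{E\geq e\}$ to forms supported in $\{E\geq e+\eta\}$. Since $E$ is bounded, $S^m=0$ for some $m$ independent of $z$, and $R=Q(1+S+\dots+S^{m-1})$.
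\end{proof}

\subsection{Proof of Theorem~\ref{t:continuation}}
Lemma~\ref{l:neumann} and Proposition~\ref{p:product}, with all $z_i$ equal to $z$, show that smooth forms are admissible. They also give, on each compact subset of $\IC\setminus\Sigma$, a bound
\begin{equation}\label{e:bound}
|\la R(z)f,\psi\ra|\leq C\|f\|_{C^d}\|\psi\|_{C^d}.
\end{equation}
Now let $v=\Pi_\lambda f$ with $f\in\Omega$. Absorbing $\rho$ into a cutoff, we see in the same way that
$$G(w,z)=\la R(w)\,\rho\,R(z)f,\psi\ra$$
extends holomorphically to $(\IC\setminus\Sigma)^2$, with poles of bounded order and with a bound like~\eqref{e:bound}.

Let $O$ be a connected, relatively compact open subset of $\IC\setminus\Sigma$ that contains a small circle around $\lambda$ and meets $\{\re z>C_0\}$. For some $C_1>C_0$ we have
\begin{align}
G(w,z)&=\int_0^\infty e^{-tw}\la e^{-t\cL}\rho R(z)f,\psi\ra\,dt,&& z\in O,\ \ \re w>C_1,\label{e:G1}\\
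G(w,z)&=\int_0^\infty e^{-tz}\la R(w)\rho\, e^{-t\cL}f,\psi\ra\,dt,&& w\in O,\ \ \re z>C_1.\label{e:G2}
\end{align}
Indeed, both pairings are $O(e^{C_1t})$ by~\eqref{e:bound}, so the integrals are holomorphic. They agree with $G$ when both real parts exceed $C_0$.

Taking the residue of~\eqref{e:G1} at $z=\lambda$ gives $\la R(w)(\rho v),\psi\ra=\Res_{z=\lambda}G(w,z)$. Hence $\rho v$ is admissible, and
$$\la\Pi_\lambda(\rho v),\psi\ra=\Res_{w=\lambda}\Res_{z=\lambda}G=\Res_{z=\lambda}\Res_{w=\lambda}G.$$
Suppose that $\psi$ annihilates $\Pi_\lambda(\rho\,\Omega)$. Since $e^{-t\cL}f$ is smooth,~\eqref{e:G2} shows that $\Res_{w=\lambda}G(w,z)$ vanishes for $\re z>C_1$, hence on all of $\IC\setminus\Sigma$. So the double residue is zero.\qed

\section{Description of the Pollicott-Ruelle spectrum}\label{s:proof}

Fix $\lambda\in\IC$ and write $\Pi=\Pi_\lambda$. We shall use twice the following fact of linear algebra: a current belongs to a given finite-dimensional space of currents as soon as it is annihilated by every test form that annihilates that space.

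\subsection{Construction of the states}

\begin{prop}\label{p:construction}
Let $u$ be a local mode at $\Lambda$ with $\lambda(u)=\lambda$. Then $\tau_\Lambda u$ is admissible. The current $\uu=\Pi(\tau_\Lambda u)$ is annihilated by every test form that annihilates $\Pi(\Omega)$. It equals $u$ near $\Lambda$, and its support is $\overline{W^u(\Lambda)}$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:local}, $\tau_\Lambda u=\tau_\Lambda\Pi f$ for some $f\in\Omega$. Theorem~\ref{t:continuation} then gives the first two claims.

Choose $\epsilon$ with $\tau_\Lambda=1$ on $D_\epsilon$. The set $D_\epsilon\cap\{x=0\}$ is backward invariant, so for $t\geq0$ the current $e^{-t\cL}(\tau_\Lambda u)=e^{t\lambda}(\tau_\Lambda\circ\varphi^{-t})u$ equals $e^{t\lambda}u$ on $D_\epsilon$. Hence $R(z)(\tau_\Lambda u)=u/(z-\lambda)$ and $\uu=u$ on $D_\epsilon$. By Lemma~\ref{l:residue}, $\supp\uu$ is an invariant subset of $\overline{W^u(\Lambda)}$. It is closed and contains $D_\epsilon\cap\{x=0\}$, so it is all of $\overline{W^u(\Lambda)}$.
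\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\cR_j$ be the space of $v\in\Pi(\Omega)$ whose support avoids $\Lambda_1,\dots,\Lambda_{j-1}$. These supports are compact and invariant, so
$$\Pi(\Omega)=\cR_1\supset\cR_2\supset\dots\supset\cR_{K+1}=0.$$

\begin{prop}\label{p:germ}
Near $\Lambda_j$, every $v\in\cR_j$ coincides with an element of $\cM_{\Lambda_j}(\lambda)$.
\end{prop}

\begin{proof}
Put $\tau=\tau_{\Lambda_j}$. By Lemma~\ref{l:residue}(2) and Theorem~\ref{t:continuation},
$$v=\Pi v=\Pi(\tau v)+\Pi\big((1-\tau)v\big).$$
By~\eqref{e:lowest}, $(1-\tau)v$ is supported in $\{E\geq e\}$ for some $e>e_j$. This set is closed and forward invariant, so the last term vanishes near $\Lambda_j$ by Lemma~\ref{l:residue}(1).

Let $\psi$ be a test form supported in $U_{\Lambda_j}$ that annihilates $\cM_{\Lambda_j}(\lambda)$. It annihilates $\Pi(\tau\Omega)$ by Proposition~\ref{p:local}, and therefore $\Pi(\tau v)$ by Theorem~\ref{t:continuation}. So the restriction of $\Pi(\tau v)$ to $U_{\Lambda_j}$ lies in $\cM_{\Lambda_j}(\lambda)$.
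\end{proof}

Taking germs at $\Lambda_j$ thus defines an injective map
\begin{equation}\label{e:germ}
\cR_j/\cR_{j+1}\longrightarrow\cM_{\Lambda_j}(\lambda).
\end{equation}
In particular $\Pi(\Omega)$ has finite dimension, so it contains the currents $\uu$ of Proposition~\ref{p:construction}. Those attached to $\Lambda_j$ are supported in $\overline{W^u(\Lambda_j)}\subset\{E\geq e_j\}$, so they lie in $\cR_j$. The map~\eqref{e:germ} sends them to a basis of $\cM_{\Lambda_j}(\lambda)$, so they form a basis of $\cR_j/\cR_{j+1}$. Taken over all $j$, they form a basis of $\Pi(\Omega)$.

Finally, the spaces $\Pi_\lambda(\Omega)$ for different $\lambda$ are in direct sum, since by Lemma~\ref{l:residue} they lie in different generalized eigenspaces of $\cL$. This proves Theorem~\ref{t:main}.\qed

\subsection{Unitary connections and the imaginary axis}
We prove Corollary~\ref{c:axis}. Fix $\alpha$, $\beta$ and the exterior product occurring in $\ff$. The values of $\omega$ for which~\eqref{e:mode} is even form one coset of $(2\pi/P)\IZ$. So, as $\omega$ and $\cc_j$ vary, $\lambda(u)$ runs through a translate of $\sigma_\Lambda$. The $\gamma_j$ are real, so $\re\lambda(u)$ is a sum of terms $\re a_p$ and $-\re b_p$, and it tends to $-\infty$ as $|\alpha|+|\beta|\to\infty$.

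This sum is empty exactly when $\alpha=0$, $\beta=0$ and $\ff$ contains all the $dx_p$ and none of the $dy_p$. For a fixed point this means $k=r=\dim W^s(\Lambda)$. For a closed orbit $d\theta$ may or may not occur, so it means $k\in\{r,r+1\}$, where $\dim W^s(\Lambda)=r+1$. The current is then even if and only if $e^{\ii\omega P}=\det(J|_{\IR^r})$. As $M$ is orientable, $\det J=1$ and this sign equals $\det(J|_{\IR^s})$. The latter is $-1$ exactly when $W^u(\Lambda)=(\IR^s\times\IT)/\cJ$ is not orientable. Hence $\omega\in2\pi(\IZ+\varepsilon_\Lambda)/P$, and $\lambda(u)$ runs through $\sigma_\Lambda$.\qed

\subsection{Counting resonances}
We prove Corollary~\ref{c:weyl}. For each $\Lambda$ and each of the $N\binom nk$ frame elements $\ff$, the local modes are indexed by $(\alpha,\beta,m)\in\IN^{n-1}\times\IZ$, or by $\IN^n$ for a fixed point, with $\lambda(u)=\ell(\alpha,\beta,m)+O(1)$. The number to be counted thus lies between the numbers of integer points in $(T-C)\cQ_\Lambda$ and in $(T+C)\cQ_\Lambda$, for some constant $C$. Since $\cQ_\Lambda$ is a bounded convex polytope, both are $\Vol(\cQ_\Lambda)T^n+O(T^{n-1})$.\qed

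\appendix

\section{Floquet coordinates and frames}\label{a:floquet}

At a fixed point, a real change of basis puts $C$ in the form $A\oplus B$, with blocks of size one or of the form $\left(\begin{smallmatrix}c&-c'\\ c'&c\end{smallmatrix}\right)$. These matrices are normal. A flat bundle has a parallel frame on any contractible neighborhood.

At a closed orbit, let $\Psi$ solve $\Psi'=C(\theta)\Psi$ with $\Psi(0)=\mathrm{Id}$, so that $\Psi(\theta+P)=\Psi(\theta)\Psi(P)$. The monodromy $\Psi(P)$ is hyperbolic and diagonalizable over $\IC$. In a suitable real basis it is block diagonal, each block being a nonzero real number or a positive multiple of a plane rotation. Let $J$ be $-1$ on the negative blocks of size one and $+1$ on the other blocks. Then $\Psi(P)=Je^{P(A\oplus B)}$, with $A$ and $B$ as in paragraph~\ref{ss:modes} and $J$ commuting with $A\oplus B$. The matrix $\Theta(\theta)=\Psi(\theta)e^{-\theta(A\oplus B)}$ satisfies $\Theta(\theta+P)=\Theta(\theta)J$. The substitution $\xi=\Theta(\theta)(x,y)$ gives~\eqref{e:model}, and it identifies two distinct points of $\IR^{n-1}\times\IT$ exactly when $\cJ$ exchanges them.

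Finally, take a neighborhood that deformation retracts onto the orbit. The parallel sections of $\cE$ on its universal cover form a space of dimension $N$, on which the deck transformation over $\theta\mapsto\theta+P$ acts by the monodromy of $\nabla$. Choose an eigenbasis $(\mathbf s_j)$ and write the eigenvalues as $e^{-2\ii\pi\gamma_j}$. Then $\cc_j=e^{2\ii\pi\gamma_j\theta/P}\mathbf s_j$ is single-valued and $\nabla_V\cc_j=(2\ii\pi\gamma_j/P)\cc_j$, which is the normalization used in~\cite{DR2}.

\end{document}
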